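\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}

\title{Entropy numbers of function space embeddings with dominating mixed smoothness: the full parameter range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of the entropy numbers of every compact embedding $S^{r_0}_{p_0,q_0}A(\Omega)\to S^{r_1}_{p_1,q_1}A^\dagger(\Omega)$ between Besov and Triebel--Lizorkin spaces of dominating mixed smoothness on a bounded domain. For two Triebel--Lizorkin spaces and small smoothness, the case left open by Mayer and Ullrich, the order is $m^{-r}(\log\log m)^r$ with $r=r_0-r_1$. The restrictions on $q_0$ and $q_1$ in their theorem turn out to be necessary. We also find the order in the uniform norm for all Besov spaces with $r>1/p$ and for the Sobolev spaces with $1/p<r\le1/2$. The upper bounds rest on a factorization of sequence spaces, and the lower bounds on random families of dyadic rectangles.
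\end{abstract}

\section{Introduction}

Entropy numbers record how accurately the elements of a compact set can be described with a given number of bits. For a subset $K$ of a quasi-Banach space $Y$, the number $e_k(K,Y)$ is the infimum of all $\varepsilon>0$ such that $2^{k-1}$ balls of radius $\varepsilon$ cover $K$. For an operator $T:X\to Y$ one puts $e_k(T)=e_k(T(B_X),Y)$. We refer to \cite{CS,ET} for the general theory and to \cite[Chapter 6]{DTU} for the role of these numbers in multivariate approximation.

This paper is about the embeddings
\begin{equation}\label{emb}
\Id:S^{r_0}_{p_0,q_0}A(\Omega)\to S^{r_1}_{p_1,q_1}A^\dagger(\Omega),\qquad A,A^\dagger\in\{B,F\},
\end{equation}
of Besov and Triebel--Lizorkin spaces of dominating mixed smoothness. Here $\Omega\subset\R^n$ is a bounded domain, $n\ge2$, and $0<p_i,q_i\le\infty$, with $p_i<\infty$ for an $F$-space. The embedding is compact precisely if
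\begin{equation}\label{compact}
r:=r_0-r_1>(1/p_0-1/p_1)_+ .
\end{equation}
Vyb\'iral \cite{Vy} found the order of $e_m(\Id)$ for large smoothness. For small smoothness, $r\le 1/q_0-1/q_1$, Mayer and Ullrich \cite{MU} proved that $e_m(\Id)\simeq m^{-r}$. They had to assume $q_0<p_0$ for the pair $(B,F)$ and $q_1>p_1$ for the pair $(F,B)$, and they left the pair $(F,F)$ as an open problem.

We find the order under the sole assumption \eqref{compact}. Put
\[
\alpha_0=\begin{cases}1/p_0-1/q_0&:A=B,\\0&:A=F,\end{cases}\qquad
\alpha_1=\begin{cases}1/q_1-1/p_1&:A^\dagger=B,\\0&:A^\dagger=F,\end{cases}
\]
and
\[
\alpha=\alpha_0+\alpha_1,\qquad \gamma=1/q_0-1/q_1,\qquad \beta=r-\gamma .
\]
Theorem \ref{main} states that $e_m(\Id)\simeq\Theta(m)$, where
\begin{equation}\label{Theta}
\Theta(m)=m^{-r}\cdot\begin{cases}
1&:\alpha<0,\ \beta\le0,\\
(\log m)^{(n-1)\beta}&:\beta>\alpha_+,\\
(\log m)^{(n-1)\alpha}(\log\log m)^{r}&:\alpha\ge0,\ \beta<\alpha,\\
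(\log m)^{(n-1)\alpha}(\log\log m)^{r+\alpha}&:\alpha=\beta\ge0.
\end{cases}
\end{equation}
The last two regimes are new. They show that purely polynomial decay fails in each of the three situations just mentioned. For example, if $A=A^\dagger=F$ and $r\le1/q_0-1/q_1$, then
\[
e_m(\Id)\simeq m^{-r}(\log\log m)^r .
\]

The target space $L_\infty$ belongs to neither scale. For $r>1/2$, Bilyk, Neumayer and Ullrich \cite{BNU} recently found the order in $L_\infty$ for Sobolev spaces and for Besov spaces with $p,q\ge2$, and Malykhin and Temlyakov \cite{MT} added the endpoint Sobolev cases. For $r\le1/2$, Temlyakov and Ullrich \cite{TU} gave upper bounds, and the order for Sobolev spaces is listed as open in \cite{BNU}. We prove in Theorem \ref{uniform} that, for $2<p<\infty$,
\begin{equation}\label{Winf}
e_m(\Id:S^r_pW(\Omega)\to L_\infty(\Omega))\simeq
\begin{cases}
m^{-r}(\log m)^{(n-1)(1-r)+r}&:1/p<r<1/2,\\
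m^{-1/2}(\log m)^{n/2}(\log\log m)^{1/2}&:r=1/2.
\end{cases}
\end{equation}
Thus the bound of \cite{TU} is sharp for $r<1/2$, while its factor $(\log\log m)^{3/2}$ at $r=1/2$ can be lowered. For all $0<p,q\le\infty$ and $r>1/p$ we obtain
\begin{equation}\label{Binf}
e_m(\Id:S^r_{p,q}B(\Omega)\to L_\infty(\Omega))\simeq m^{-r}(\log m)^\eta(\log\log m)^\zeta .
\end{equation}
Here
\[
\eta=\Big(r+1-\frac1q\Big)_++(n-2)\Big(\frac1{q_*}-\frac1q\Big)_+,\qquad \frac1{q_*}=\max\Big\{1,r+\frac12\Big\},
\]
and $\zeta=(1-1/q)_+$ if $r=1/2$ and $n\ge3$, while $\zeta=0$ otherwise.

The key to the upper bound in \eqref{Theta} is to write a coefficient sequence as a product of an element of $\ell_{1/\sigma}$ and an element of the target space. A form of Sch\"utt's theorem for lattices then applies. The iterated logarithm has a simple source. There are about $\mu^{n-1}2^\mu$ dyadic rectangles of volume $2^{-\mu}$ in the unit cube. A random choice of $2^\mu$ of them has bounded overlap on average, which is all that a Triebel--Lizorkin norm sees, but it takes about $2^\mu\log\mu$ bits to describe.

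\paragraph{Outline.} Section \ref{s2} contains general facts on entropy numbers and the lattice estimate. The factorization is proved in Section \ref{s3}. Section \ref{s4} establishes matching bounds for sequence spaces. In Section \ref{s5} we pass to function spaces and treat the uniform norm.

\paragraph{Notation.} We write $a_+=\max\{a,0\}$, $\sharp J$ for cardinality, $|E|$ for Lebesgue measure, $\chi_E$ for the indicator function and $B_X$ for the closed unit ball. Constants in $\lesssim$ and $\simeq$ may depend on $n$, $\Omega$ and the fixed exponents. Scalars are real; the complex case follows by separating real and imaginary parts. Throughout, $m\ge16$ and
\[
N=(\log m)^{n-1},\qquad L=\log\log m .
\]
All our rates change by a bounded factor when $m$ is doubled. It therefore suffices to prove upper bounds for $e_{Cm}$ with $m$ large, and lower bounds along a sequence $m_\mu\to\infty$ with bounded ratios $m_{\mu+1}/m_\mu$.

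\section{Entropy numbers and Sch\"utt's theorem for lattices}\label{s2}

Let $Y$ be $\varrho$-normed, that is, $\|x+y\|^\varrho\le\|x\|^\varrho+\|y\|^\varrho$ with $0<\varrho\le1$. We use the standard rules
\begin{equation}\label{rules}
e_{k+l-1}(K_1+K_2,Y)^\varrho\le e_k(K_1,Y)^\varrho+e_l(K_2,Y)^\varrho,\qquad e_{k+l-1}(ST)\lesssim e_k(S)e_l(T).
\end{equation}
We also use the volume bound: for $0<\varepsilon\le1$, the unit ball of a $D$-dimensional subspace of $Y$ is covered by $(C_\varrho/\varepsilon)^D$ balls of radius $\varepsilon$.

Suppose that $0<\theta<1$ and $B_X\subset C(\Lambda^\theta B_{X_0}+\Lambda^{\theta-1}B_{X_1})$ for all $\Lambda>0$. Optimizing over $\Lambda$ in \eqref{rules} gives the familiar interpolation inequality
\begin{equation}\label{interp}
e_{2k}(T:X\to Y)\lesssim e_k(T:X_0\to Y)^{1-\theta}e_k(T:X_1\to Y)^\theta .
\end{equation}
For $X=L_u$ and $X_i=L_{u_i}$ with $1/u=(1-\theta)/u_0+\theta/u_1$, the hypothesis is verified by splitting a function at a suitable height.

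\begin{lemma}\label{lattice}
Let $Y$ be $\R^M$ with a $\varrho$-norm such that $\|x\|_Y\le\|y\|_Y$ whenever $|x_i|\le|y_i|$ for all $i$. For $\sigma>0$ let
\[
K=\Big\{(w_i^\sigma y_i)_{i=1}^M:\ w_i\ge0,\ \sum_iw_i\le1,\ \|y\|_Y\le1\Big\}.
\]
Then, with a constant depending only on $\sigma$ and $\varrho$,
\[
e_k(K,Y)\lesssim\Big(\frac{\log(e+M/k)}{k}\Big)^\sigma,\qquad k\in\N .
\]
\end{lemma}

\begin{proof}
Let $s=2^h$ and $x=(w_i^\sigma y_i)\in K$. Order the indices by decreasing $w_i$, and let $I_l$ consist of those with rank in $[2^l,2^{l+1})$. The restriction of $x$ to $I_l$ has norm at most $2^{-l\sigma}$. Its restriction to the ranks $\ge s$ has norm at most $s^{-\sigma}$.

The set $I_0\cup\dots\cup I_{h-1}$ can be chosen in at most $\binom{M+s}{s}\le(e(1+M/s))^s$ ways. Choosing the smaller unions $I_0\cup\dots\cup I_l$ one after another, we see that it can be split in at most $4^s$ ways. For $l<h$, cover the ball of radius $2^{-l\sigma}$ in $\R^{I_l}$ by $(C2^{(h-l)(\sigma+1)})^{2^l}$ balls of radius $s^{-\sigma}2^{l-h}$. Since $\sum_{l<h}2^l(1+h-l)\lesssim s$, we obtain a covering of $K$ by $(C(1+M/s))^s$ balls of radius $Cs^{-\sigma}$.

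Let $s$ be the largest power of two not exceeding $ck/\log(e+M/k)$. For small $c$ the number of balls is at most $2^{k-1}$. If there is no such $s\ge1$, the claim follows from $K\subset B_Y$.
\end{proof}

\begin{remark}
For $Y=\ell_q^M$ and $k\le M$ this is the upper bound in Sch\"utt's theorem \cite{Sch}. The proof follows that of Carl's inequality \cite{Ca}. For Banach spaces and $k\le M$ the lemma also follows from Temlyakov's inequality between entropy numbers and best $s$-term approximation \cite{Te}.
\end{remark}

The next lemma takes care of summation over levels.

\begin{lemma}\label{sum}
Let $C_0,\epsilon,s>0$. Let $\mu_*$ and the elements of a set $I$ be integers in $[0,C_0\log m]$. Suppose that the operators $T_\mu:X\to Y$ satisfy
\[
e_k(T_\mu)\le E\,2^{-\epsilon|\mu-\mu_*|}(m/k)^s,\qquad \mu\in I,\quad \sqrt m\le k\le m .
\]
Then $e_{Cm}(\sum_{\mu\in I}T_\mu)\le CE$, where $C$ depends only on $C_0,\epsilon,s,\varrho$.
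\end{lemma}

\begin{proof}
Apply \eqref{rules} with $k_\mu=\lceil m2^{-\delta|\mu-\mu_*|}\rceil$, where $\delta>0$ is so small that $\delta s<\epsilon$ and $k_\mu\ge\sqrt m$.
\end{proof}

\section{A factorization of dyadic sequence spaces}\label{s3}

For $j\in\N_0^n$ let $\cR_j$ be the partition of $[0,1)^n$ into dyadic rectangles with side lengths $2^{-j_1},\dots,2^{-j_n}$. We call $j$ the \emph{shape} and $|j|=j_1+\dots+j_n$ the \emph{level} of these rectangles. There are
\[
N_\mu=\binom{\mu+n-1}{n-1}\simeq(\mu+1)^{n-1}
\]
shapes of level $\mu$. For a sequence $\lambda=(\lambda_R)$ indexed by all these rectangles, put $\lambda_j=\sum_{R\in\cR_j}\lambda_R\chi_R$ and
\[
\|\lambda\|_{b^r_{p,q}}=\big\|(2^{r|j|}\|\lambda_j\|_p)_j\big\|_{\ell_q},\qquad
\|\lambda\|_{f^r_{p,q}}=\big\|\,\|(2^{r|j|}\lambda_j(\cdot))_j\|_{\ell_q}\big\|_p .
\]
The spaces $f^r_{\infty,q}$ given by this formula serve only as auxiliary spaces. All these quasi-norms increase with $p$ and decrease with $q$, and $b^r_{p,p}=f^r_{p,p}$. Minkowski's inequality gives
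\begin{equation}\label{mink}
b^r_{p,q}\hookrightarrow f^r_{p,q}\quad(q\le p),\qquad f^r_{p,q}\hookrightarrow b^r_{p,q}\quad(p\le q).
\end{equation}
If $\lambda$ is supported on a set $J$ of shapes, H\"older's inequality gives
\begin{equation}\label{hoelder}
\|\lambda\|_{a^r_{p,u}}\le(\sharp J)^{(1/u-1/q)_+}\|\lambda\|_{a^r_{p,q}},\qquad a\in\{b,f\}.
\end{equation}
Inequality \eqref{interp} applies to the spaces $b^r_{p,q}$ when one of $p,q$ is interpolated and the other is fixed. For $p$, split each $\lambda_j$ at a height proportional to $\|\lambda_j\|_p$. For $q$, split the shapes according to the size of $2^{r|j|}\|\lambda_j\|_p$.

The following lemma is a factorization of Calder\'on type. In the isotropic setting such factorizations are due to Frazier and Jawerth \cite{FJ}, and Hansen and Sickel \cite{HS} used related level set arguments for best $m$-term approximation.

\begin{lemma}\label{factor}
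Let $a\in\{b,f\}$, $\sigma>0$ and $0<p,q\le\infty$. If $a=f$, assume $p<\infty$ or $p=q=\infty$. Put $1/\tilde p=1/p+\sigma$ and $1/\tilde q=1/q+\sigma$. Then every finitely supported $\lambda$ in the unit ball of $a^\sigma_{\tilde p,\tilde q}$ can be written as
\[
\lambda_R=w_R^\sigma y_R\qquad\text{with}\quad w_R\ge0,\quad\sum_Rw_R\le2,\quad\|y\|_{a^0_{p,q}}\lesssim1 .
\]
\end{lemma}

\begin{proof}
We may assume $\lambda\ge0$. Put $c_R=|R|^{-\sigma}\lambda_R$, and set $w_R=y_R=0$ where $c_R=0$.

\emph{Step 1.} Let $a=b$; this includes $f$ with $p=q=\infty$. Put $t_j=\|c_j\|_{\tilde p}$ and, for $R\in\cR_j$,
\[
w_R=|R|\,c_R^{\tilde p}\,t_j^{\tilde q-\tilde p},\qquad y_R=c_R^{\tilde p/p}\,t_j^{\tilde q/q-\tilde p/p}.
\]
Then $w_R^\sigma y_R=\lambda_R$. For $t_j>0$ we have $\sum_{R\in\cR_j}w_R=t_j^{\tilde q}$ and $\|y_j\|_p=t_j^{\tilde q/q}$. The claim follows from $\sum_jt_j^{\tilde q}\le1$.

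\emph{Step 2.} Let $a=f$ and $p<\infty$. The function $G=(\sum_Rc_R^{\tilde q}\chi_R)^{1/\tilde q}$ satisfies $\|G\|_{\tilde p}\le1$. Let $t_R\ge c_R$ be a median of $G$ on $R$, and put
\[
w_R=|R|\,c_R^{\tilde q}\,t_R^{\tilde p-\tilde q},\qquad y_R=c_R^{\tilde q/q}\,t_R^{\tilde p/p-\tilde q/q}.
\]
Again $w_R^\sigma y_R=\lambda_R$. For every real $\theta$, the set $E_R=\{x\in R:t_R^\theta\le G(x)^\theta\}$ has measure at least $|R|/2$. With $\theta=\tilde p-\tilde q$ we get
\[
\sum_Rw_R\le2\int_{\{G>0\}}G^{\tilde p-\tilde q}\sum_Rc_R^{\tilde q}\chi_R=2\int G^{\tilde p}\le2 .
\]
Now take $\theta=\tilde p/p-\tilde q/q$ and $0<u<\min\{p,q\}$. The strong maximal operator $\mathcal M$ satisfies $y_R^u\chi_R\le2\mathcal M(y_R^u\chi_{E_R})$. It is bounded on $L_{p/u}(\ell_{q/u})$, by the Fefferman--Stein inequality \cite{FS} applied in each variable. Hence
\[
\|y\|_{f^0_{p,q}}\lesssim\big\|\,\|(y_R\chi_{E_R})_R\|_{\ell_q}\big\|_p\le\|G^{\tilde p/p}\|_p\le1 .\qedhere
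\]
\end{proof}

From now on, $a,a^\dagger\in\{b,f\}$ correspond to $A,A^\dagger$, and $\alpha,\beta,\gamma$ are as in the introduction. We write $\id_J$ for the coordinate projection onto the shapes in $J$.

\begin{proposition}\label{block}
Let $\sigma>(1/p_0-1/p_1)_+$ and $\kappa(\sigma)=\max\{0,\alpha,\sigma-\gamma\}$. Let $J$ be a finite set of shapes and $M=\sum_{j\in J}2^{|j|}$. Then
\[
e_k\big(\id_J:a^\sigma_{p_0,q_0}\to(a^\dagger)^0_{p_1,q_1}\big)\lesssim(\sharp J)^{\kappa(\sigma)}\Big(\frac{\log(e+M/k)}{k}\Big)^\sigma,\qquad k\in\N .
\]
\end{proposition}

\begin{proof}
Let $a=a^\dagger$ and take $(p,q)=(p_1,q_1)$ in Lemma \ref{factor}. Then $\tilde p\le p_0$ and $1/\tilde q-1/q_0=\sigma-\gamma$. By \eqref{hoelder} and Lemmas \ref{factor} and \ref{lattice}, the estimate holds with the exponent $(\sigma-\gamma)_+$ in place of $\kappa(\sigma)$. This argument also covers the auxiliary source spaces $f^\sigma_{\infty,q_0}$ and the target $f^0_{\infty,\infty}$.

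Let $(a,a^\dagger)=(b,f)$. If $q_0\le p_0$, then \eqref{mink} reduces the claim to the previous case. If $q_0>p_0$, pass to $b^\sigma_{p_0,p_0}=f^\sigma_{p_0,p_0}$ by \eqref{hoelder}. The resulting exponent is
\[
\alpha+(\sigma-1/p_0+1/q_1)_+=\max\{\alpha,\sigma-\gamma\}.
\]
Let $(a,a^\dagger)=(f,b)$. If $q_1\ge p_1$, use \eqref{mink}. Otherwise factor through $f^0_{p_1,p_1}=b^0_{p_1,p_1}$, which gives the exponent $\alpha+(\sigma-1/q_0+1/p_1)_+=\max\{\alpha,\sigma-\gamma\}$.
\end{proof}

\section{Matching bounds for sequence spaces}\label{s4}

Assume \eqref{compact}, and $p_i<\infty$ for an $f$-space. Multiplication by $2^{r_1|j|}$ reduces the embedding of sequence spaces to
\[
\id:X=a^r_{p_0,q_0}\to Y=(a^\dagger)^0_{p_1,q_1}.
\]

\begin{proposition}\label{upper}
We have $e_m(\id)\lesssim\Theta(m)$.
\end{proposition}

\begin{proof}
\emph{Step 1. Single levels.} Let $\id_\mu:X\to Y$ be the projection onto level $\mu$. For $\sigma>(1/p_0-1/p_1)_+$, Proposition \ref{block} gives
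\begin{equation}\label{level}
e_k(\id_\mu)\lesssim2^{-\mu(r-\sigma)}N_\mu^{\kappa(\sigma)}\Big(\frac{\log(e+2^\mu N_\mu/k)}{k}\Big)^\sigma .
\end{equation}
Taking $k=1$ and $\sigma<r$, we see that $\|\id_\mu\|$ decays geometrically. Fix $C_0\ge2$ such that the levels $\mu>C_0\log m$ together contribute $O(m^{-r})$, and discard these levels. On the others, $N_\mu\lesssim N$.

Choose integers $\mu_1\le\mu_0$ with $2^{\mu_1}\simeq m/N$ and $2^{\mu_0}\simeq m/L$. Then $\mu_0-\mu_1\lesssim L$. For $k\le m$,
\[
\log(e+2^\mu N_\mu/k)\lesssim(1+|\mu-\mu_1|)\frac mk\lesssim L\,(1+|\mu-\mu_0|)\frac mk .
\]
If $\kappa(\sigma)=\sigma-\gamma$, then \eqref{level} yields
\begin{equation}\label{I}
e_k(\id_\mu)\lesssim m^{-r}N^\beta\,2^{-(\mu-\mu_1)(r-\sigma)}(1+|\mu-\mu_1|)^\sigma(m/k)^{2\sigma}.
\end{equation}
If $\kappa(\sigma)=\alpha$, it yields
\begin{equation}\label{II}
e_k(\id_\mu)\lesssim m^{-r}N^\alpha L^r\,2^{-(\mu-\mu_0)(r-\sigma)}(1+|\mu-\mu_0|)^\sigma(m/k)^{2\sigma}.
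\end{equation}

\emph{Step 2. The second and third regimes.} If $\beta>\alpha_+$, then \eqref{I} holds for all $\sigma$ near $r$. Take $\sigma=r-\epsilon$ for $\mu\ge\mu_1$ and $\sigma=r+\epsilon$ for $\mu<\mu_1$, with a small $\epsilon>0$. Lemma \ref{sum} gives the bound $m^{-r}N^\beta$. If $\alpha\ge0$ and $\beta<\alpha$, then \eqref{II} holds for all $\sigma$ near $r$. The same argument around $\mu_0$ gives $m^{-r}N^\alpha L^r$.

\emph{Step 3. The fourth regime.} Let $\alpha=\beta\ge0$. For $\mu<\mu_1$ we may use \eqref{I} with $\sigma=r+\epsilon$, and for $\mu>\mu_0$ we may use \eqref{II} with $\sigma=r-\epsilon$. By Lemma \ref{sum}, these levels contribute $O(m^{-r}N^\alpha L^r)$. The set $J$ of shapes with $\mu_1\le|j|\le\mu_0$ satisfies $\sharp J\lesssim NL$ and $M\lesssim mN$. Proposition \ref{block} with $\sigma=r$ gives
\[
e_m(\id_J)\lesssim(NL)^\alpha(L/m)^r=\Theta(m).
\]

\emph{Step 4. The first regime.} Let $\alpha<0$ and $\beta\le0$. This is essentially the result of \cite{MU}. We include a short proof, which distributes bits among the shapes in the manner of Edmunds and Netrusov \cite{EN}.

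The pair $(f,f)$ does not occur. For the pair $(b,f)$ we have $q_0<p_0$. Decrease $q_1$ until $\gamma=r$. Then $1/p_0-1/q_1<r$, so by \eqref{mink} we may replace $Y$ by $b^0_{\max\{p_1,q_1\},q_1}$ without violating \eqref{compact}. For the pair $(f,b)$ we have $p_1<q_1$. Increase $q_0$ until $\gamma=r$. Then $1/q_0-1/p_1<r$, and we may replace $X$ by $b^r_{\min\{p_0,q_0\},q_0}$. It remains to treat the pair $(b,b)$, where we may again assume $\gamma=r$.

For a single shape, Proposition \ref{block} with $\sigma=r$ if $2^{|j|}\le k$, and with $\sigma=r-\epsilon$ otherwise, gives $e_k(\id_{\{j\}})\lesssim k^{-r}$. Given $\lambda\in B_X$, put
\[
k_j=1+\big\lfloor m\,(2^{r|j|}\|\lambda_j\|_{p_0})^{q_0}\big\rfloor,\qquad|j|\le C_0\log m .
\]
There are $O((\log m)^n)$ such shapes. So for large $m$ we have $\sum_jk_j\le2m$, and at most $2^m$ sequences $(k_j)$ arise. Once $k_j$ is known, $\lambda_j$ can be approximated in $L_{p_1}$ by one of $2^{k_j-1}$ elements with an error of order
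\[
(k_j/m)^{1/q_0}k_j^{-r}=m^{-r}(k_j/m)^{1/q_1}.
\]
The $\ell_{q_1}$-norm of these errors is $O(m^{-r})$, and $\sum_j(k_j-1)\le m$. Hence $e_{2m+1}(\id)\lesssim m^{-r}$.
\end{proof}

\begin{proposition}\label{lower}
We have $e_m(\id)\gtrsim\Theta(m)$.
\end{proposition}

\begin{proof}
\emph{Step 1. The first two regimes.} Here the bound is known \cite[Thm.\ 3.18]{Vy}, and we recall the argument. Let $J$ be a set of shapes of level $\mu$ and $M=2^\mu\sharp J$. By the Gilbert--Varshamov bound there are $2^{cM}$ zero-one sequences on these $M$ rectangles, any two of which differ in at least $M/4$ places. They have norm at most $2^{r\mu}(\sharp J)^{1/q_0}$ in $X$.

Let $\lambda$ be the difference of two of them. At least $\sharp J/8$ of the functions $\lambda_j$ have support of measure at least $1/8$. Also, on a set of measure at least $1/8$, at least $\sharp J/8$ of the values $\lambda_j(x)$ are non-zero. So $\|\lambda\|_Y\gtrsim(\sharp J)^{1/q_1}$ for both types of $Y$. The choices $\sharp J=1$ and $\sharp J=N_\mu$ give $e_m(\id)\gtrsim m^{-r}N^{\beta_+}$.

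\emph{Step 2. Random selections.} Let $v_0=p_0$ if $a=b$ and $v_0=q_0$ if $a=f$. Define $v_1$ in the same way from $a^\dagger,p_1,q_1$. Then
\[
\alpha_0=1/v_0-1/q_0,\qquad\alpha_1=1/q_1-1/v_1,\qquad\beta-\alpha=r-1/v_0+1/v_1 .
\]
Let $\mu$ be large and let $P\simeq\mu^{n-1}$ be the largest power of two not exceeding $N_{\lfloor\mu/2\rfloor}$. Put $\ell=1$ in the third regime and $\ell=\lfloor\frac12\log_2P\rfloor$ in the fourth. In both cases
\begin{equation}\label{balance}
2^{r(\mu-i)}2^{-i/v_1}=2^{r\mu}2^{-i/v_0},\qquad0\le i<\ell .
\end{equation}
For each such $i$ fix $P$ shapes of level $\mu-i$. For each of these shapes, divide $\cR_j$ into $2^\mu/P$ groups of $2^{-i}P\ge\sqrt P$ rectangles. There are $D=\ell2^\mu$ groups in total. A \emph{selection} $S$ consists of one rectangle from every group. We choose these rectangles independently and uniformly.

For $U\subset S$, let $\lambda^U_R=2^{-i/v_1}$ if $R\in U$ has level $\mu-i$, and $\lambda^U_R=0$ if $R\notin U$. Put
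\[
H_U=\sum_{i<\ell}2^{-i}\sum_{R\in U,\ |R|=2^{i-\mu}}\chi_R,\qquad\text{so that}\quad\int H_U=2^{-\mu}\sharp U .
\]
For fixed $x$, the value $H_S(x)$ is a sum of $\ell P$ independent random variables, one for each shape. Each takes values in $[0,1]$ and has mean $1/P$. Since $e^z\le1+2z$ on $[0,1]$, we get $\E\exp(H_S(x)/\ell)\le e^2$. Thus at least half of all selections satisfy $\int\exp(H_S/\ell)\le2e^2$. We call them \emph{good}. For a good selection, $\|H_S\|_t\lesssim\ell$ for each fixed $t<\infty$.

\emph{Step 3. Norm estimates.} Let $S$ be good. We claim that
\begin{equation}\label{norms}
\|\lambda^S\|_X\lesssim2^{r\mu}P^{-\alpha_0}\ell^{1/q_0},\qquad
\|\lambda^U\|_Y\gtrsim P^{\alpha_1}\ell^{1/q_1}\quad\text{if }U\subset S,\ \sharp U\ge D/2 .
\end{equation}
If $a=b$, then by \eqref{balance} each of the $\ell P$ shapes has $2^{r|j|}\|\lambda^S_j\|_{p_0}=2^{r\mu}P^{-1/p_0}$. If $a=f$, then $\|\lambda^S\|_X\le2^{r\mu}\|H_S^{1/q_0}\|_{p_0}$. This proves the first estimate.

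For the second, let $a^\dagger=b$. For at least a quarter of the shapes, $U$ contains at least a quarter of the selected rectangles. Each such shape has $\|\lambda^U_j\|_{p_1}\gtrsim P^{-1/p_1}$, as required. Now let $a^\dagger=f$. We have $\int H_U\ge\ell/2$ and $\|H_U\|_2\lesssim\ell$. By the Cauchy--Schwarz inequality, $H_U\ge\ell/4$ on a set of measure $\gtrsim1$. On this set $\|(\lambda_j^U(x))_j\|_{\ell_{q_1}}=H_U(x)^{1/q_1}\gtrsim\ell^{1/q_1}$. This proves \eqref{norms}.

\emph{Step 4. Counting.} For a fixed selection $S'$, the probability that $\sharp(S\cap S')\ge D/2$ is at most $2^DP^{-D/4}$. A greedy choice therefore yields $2^{-D-1}P^{D/4}$ good selections, any two of which share fewer than $D/2$ rectangles. Since $|\lambda^S-\lambda^{S'}|\ge\lambda^{S\setminus S'}$, the estimates \eqref{norms} show that
\[
e_m(\id)\gtrsim2^{-r\mu}P^\alpha\ell^{-\gamma}\qquad\text{for}\quad m=\lfloor c\,\ell2^\mu\log P\rfloor .
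\]
Here $P\simeq N$ and $\log P\simeq L$, so the right-hand side has order $m^{-r}N^\alpha L^r\ell^{\beta}$. This is of order $\Theta(m)$ in both regimes.
\end{proof}

\section{Entropy numbers of multivariate function space embeddings}\label{s5}

\subsection{Function spaces and their discretization}

Let $(\varphi_j)_{j\in\N_0^n}$ be a smooth tensor product dyadic resolution of unity. A tempered distribution $g$ belongs to $S^r_{p,q}B(\R^n)$ or $S^r_{p,q}F(\R^n)$ if the sequence $(2^{r|j|}\mathcal F^{-1}[\varphi_j\mathcal Fg])_j$ lies in $\ell_q(L_p)$ or $L_p(\ell_q)$, respectively. The spaces on $\Omega$ are defined by restriction. For $1<p<\infty$ one has $S^r_pW=S^r_{p,2}F$ and $L_p=S^0_{p,2}F$; see \cite{ST,Vy}. We need two results from \cite{Vy}.

\emph{Wavelets} \cite[Thm.\ 2.12]{Vy}. Take tensor products of compactly supported Daubechies wavelets and scaling functions of sufficiently high order, normalized in $L_\infty$. They form $2^n$ families $(\psi_R)$. Each family is indexed by a set of dyadic rectangles in $\R^n$ with sides at most one, and $\psi_R$ is supported in a fixed dilate of $R$. The family without scaling functions is indexed by all such rectangles. The coefficient map is an isomorphism of $S^r_{p,q}A(\R^n)$ onto the sum of the $2^n$ corresponding sequence spaces, which are defined as in Section \ref{s3} with $\R^n$ in place of $[0,1)^n$. In particular, \eqref{interp} applies to $S^r_{p,q}B(\Omega)$ just as it does to $b^r_{p,q}$.

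\emph{Atoms} \cite[Thm.\ 2.4]{Vy}. Fix $\phi\in C^\infty(\R)$ with $\chi_{[0,1]}\le\phi\le\chi_{[-1,2]}$. For $R=\prod_i2^{-j_i}[z_i,z_i+1)$ put $\phi_R(x)=\prod_i\phi(2^{j_i}x_i-z_i)$. Let $r>0$ and $p\ge1$, and also $q\ge1$ if $A=F$. Then no moment conditions are needed, and
\begin{equation}\label{atoms}
\Big\|\sum_R\lambda_R\phi_R\Big\|_{S^r_{p,q}A(\R^n)}\lesssim\|\lambda\|_{a^r_{p,q}} .
\end{equation}

Dilations and translations are isomorphisms of all these function spaces. We may therefore assume that $\Omega$ contains any prescribed cube.

\subsection{Besov and Triebel--Lizorkin targets}

\begin{theorem}\label{main}
Let $n\ge2$, let $\Omega\subset\R^n$ be a bounded domain, and let $A,A^\dagger\in\{B,F\}$. Let $0<p_0,p_1,q_0,q_1\le\infty$, with $p_i<\infty$ for an $F$-space, and let $r_0-r_1>(1/p_0-1/p_1)_+$. Then, with $\Theta$ from \eqref{Theta},
\[
e_m\big(\Id:S^{r_0}_{p_0,q_0}A(\Omega)\to S^{r_1}_{p_1,q_1}A^\dagger(\Omega)\big)\simeq\Theta(m),\qquad m\ge16 .
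\]
\end{theorem}

\begin{proof}
We use the transference from \cite{Vy}. Extend an element of the unit ball to $\R^n$ and expand it into wavelets. Only rectangles in finitely many unit cubes contribute on $\Omega$. So the unit ball is contained in a finite sum of sets $T(B_{a^{r_0}_{p_0,q_0}})$, where each $T$ is a bounded synthesis operator from $(a^\dagger)^{r_1}_{p_1,q_1}$ to the target space. The upper bound follows from Proposition \ref{upper} and \eqref{rules}.

For the lower bound, take the family without scaling functions. We may assume that $\Omega$ contains a neighbourhood of the supports of all $\psi_R$ with $R\subset[0,1)^n$. The coefficients belonging to these $R$ do not depend on the extension. Hence the embedding of the sequence spaces factors through $\Id$, and Proposition \ref{lower} applies.
\end{proof}

\begin{remark}
We claim no novelty for the first two lines of \eqref{Theta}. The second is the large smoothness order of Vyb\'iral \cite{Vy}; the theorem shows exactly how far it extends. For two Besov spaces, \eqref{compact} forces $\alpha<\beta$, so only these two lines occur. The first line is, up to elementary embeddings, the theorem of Mayer and Ullrich \cite{MU}. Their assumptions $q_0<p_0$ for $(B,F)$ and $q_1>p_1$ for $(F,B)$ both say that $\alpha<0$, whereas $\alpha=0$ for $(F,F)$. Theorem \ref{main} shows that $e_m(\Id)\simeq m^{-r}$ holds \emph{if and only if} $\alpha<0$ and $\beta\le0$.
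\end{remark}

\begin{corollary}\label{Lu}
Let $1\le u<\infty$ and $r>(1/p-1/u)_+$. Then
\[
e_m(\Id:S^r_{p,q}A(\Omega)\to L_u(\Omega))\simeq\Theta(m),
\]
where $\beta=r+1/2-1/q$, and $\alpha=1/p-1/q$ if $A=B$, $\alpha=0$ if $A=F$.
\end{corollary}

\begin{proof}
For $u>1$ use $L_u=S^0_{u,2}F$. For $u=1$ choose $1<s<t<\infty$ with $r>1/p-1/t$. The upper bound follows from $L_s\hookrightarrow L_1$. For the unit ball $K$ of the source space, H\"older's inequality gives $e_{2m}(K,L_s)\lesssim e_m(K,L_1)^{1-\theta}e_m(K,L_t)^\theta$ with some $0<\theta<1$. The orders in $L_s$ and $L_t$ agree, so the lower bound follows.
\end{proof}

For instance, let $p<2$ and $(1/p-1/u)_+<r<1/p-1/2$. Then the entropy numbers of the H\"older--Nikol'skii space $S^r_{p,\infty}B$ in $L_u$ have order $m^{-r}(\log m)^{(n-1)/p}(\log\log m)^r$.

\subsection{The uniform norm}

Let $T\lambda=\sum_R\lambda_R\psi_R$ be the synthesis operator of one wavelet family over the unit cube. Put $T_J=T\circ\id_J$ and $T_\mu=T\circ\id_\mu$. At any point only boundedly many wavelets of a given shape are non-zero, so
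\begin{equation}\label{Tbound}
\|T\lambda\|_\infty\lesssim\|\lambda\|_{b^0_{\infty,1}} .
\end{equation}
As in \cite{Be,TU}, upper bounds come from the dual Sudakov inequality \cite{PT}. It states that
\[
e_k(U)\lesssim k^{-1/2}\,\E\|U\xi\|_Y
\]
for every operator $U$ from $\ell_2^M$ to a Banach space $Y$, where $\xi$ is a standard Gaussian vector. We use it with weights that depend on the element to be approximated.

\begin{lemma}\label{sudakov}
Let $2\le t<\infty$ and $\nu\ge2$, and let $J$ be a set of shapes of level at most $\nu$. Then
\[
e_k(T_J:b^{1/t}_{t,1}\to L_\infty)\lesssim(\nu/k)^{1/t},\qquad k\ge4\,\sharp J .
\]
\end{lemma}

\begin{proof}
Let $\lambda$ lie in the unit ball. For $j\in J$ let $\omega_j$ be the least positive multiple of $1/\sharp J$ with $\sum_{R\in\cR_j}|\lambda_R|^t\le\omega_j^t$. Then $\sum_j\omega_j\le2$, so at most $4^{\sharp J}\le2^{k/2}$ vectors $\omega$ arise. Fix one of them and put $\tau=(\nu/k)^{1/t}$.

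By \eqref{Tbound}, the coefficients with $|\lambda_R|\le\tau\omega_j$ contribute $O(\tau)$. The remaining ones form a sequence $\lambda'$ with
\[
\sum_{j\in J}\omega_j^{-1}\sum_{R\in\cR_j}|\lambda_R'|^2\le\sum_{j\in J}\omega_j^{-1}(\tau\omega_j)^{2-t}\omega_j^t\le2\tau^{2-t}.
\]
The Gaussian function $\sum_{j\in J}\sqrt{\omega_j}\sum_{R\in\cR_j}\xi_R\psi_R$ is supported in a fixed cube and has bounded variance at every point. Its Lipschitz constant has expectation at most $2^{C\nu}$. Comparing with a grid of $2^{C'\nu}$ points, we see that its expected uniform norm is $O(\sqrt\nu)$. By the dual Sudakov inequality, the functions $T_J\lambda'$ are covered by $2^{k/2-1}$ balls of radius $C\tau^{1-t/2}(\nu/k)^{1/2}=C\tau$.
\end{proof}

For the lower bounds we build functions with peaks at random points. Let $\mu$ be large and $1\le\ell\le\mu/2$. Put
\[
\nu=\mu-\ell+1,\qquad J=\{j:\nu\le|j|\le\mu\},\qquad W=\sharp J\simeq\ell\mu^{n-1}.
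\]
For $y\in[0,1)^n$ let $R_j(y)$ be the rectangle of shape $j$ that contains $y$. The function $\Phi_y=\sum_{j\in J}\phi_{R_j(y)}$ satisfies $\Phi_y(y)=W$. Take uniformly distributed points $y_1,\dots,y_K\in[0,1)^n$ and random signs $\epsilon_1,\dots,\epsilon_K$, all independent, and put
\begin{equation}\label{g}
g=\sum_{k=1}^K\epsilon_k\Phi_{y_k}=\sum_{j\in J}\sum_{R\in\cR_j}\lambda_R\phi_R,\qquad\lambda_R=\sum_{k=1}^K\epsilon_k\chi_R(y_k).
\end{equation}

For $x,y\in[0,1)^n$ with $x_i\ne y_i$ for all $i$, let $d_i$ be the largest integer with $|x_i-y_i|\le2^{1-d_i}$. Put $d(x,y)=\sum_id_i$. If $\phi_{R_j(y)}(x)\ne0$, then $j_i\le d_i$ for all $i$. Hence
\begin{equation}\label{count}
\sharp\{j:|j|=s,\ \phi_{R_j(y)}(x)\ne0\}\le N_{d(x,y)-s},
\end{equation}
where $N_h=0$ for $h<0$. For fixed $x$ and uniformly distributed $y$, we have $\Pp(d=h)\le4^nN_h2^{-h}$. Since $N_{s+h}\le N_sN_h$, it follows that
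\begin{equation}\label{tail}
\Pp(d=s+h)\le4^nN_s2^{-s}N_h2^{-h},\qquad s,h\ge0 .
\end{equation}

\begin{lemma}\label{peaks}
There are $c_0,c_1>0$, depending only on $n$, with the following property for all large $\mu$. Let $1\le K\le c_0\mu^{n-2}2^\nu$, and let $\mathcal K\subset L_\infty([0,1]^n)$ contain $g$ with probability at least $3/4$. Then
\[
e_m(\mathcal K,L_\infty)\ge W/4\qquad\text{for}\quad m\le c_1\mu K .
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Fix $x$ and consider the random variable $V=\mu\Phi_y(x)/W$. By \eqref{count}, $V=0$ if $d<\nu$. If $d=\nu+h$, then $\Phi_y(x)\le\ell\min\{N_\mu,N_h\}$, and so
\[
V\lesssim\mu^{2-n}\min\{\mu,h+1\}^{n-1}\le\min\{h+1,\ \mu^{2-n}(h+1)^{n-1}\}.
\]
Choose $\theta=\theta(n)>0$ so small that $e^{\theta V}\le2^{(h+1)/2}$. By \eqref{tail},
\[
\E\cosh(\theta V)-1\le\E(\theta V)^2e^{\theta V}\lesssim\mu^{4-2n}N_\nu2^{-\nu}\sum_{h\ge0}(h+1)^{3n-3}2^{-h/2}\lesssim\mu^{3-n}2^{-\nu}.
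\]
If $c_0$ is small, independence gives
\[
\E\exp(\pm\theta\mu g(x)/W)\le\exp(CK\mu^{3-n}2^{-\nu})\le e^{\theta\mu/8}.
\]
Therefore $\Pp(|g(x)|\ge W/4)\le2e^{-\theta\mu/8}$. The same bound holds for $g-\epsilon_k\Phi_{y_k}$, which is independent of $y_k$. Thus also $\Pp(|g(y_k)|\le3W/4)\le2e^{-\theta\mu/8}$.

\emph{Step 2.} Call an outcome \emph{good} if the following three conditions hold:
\begin{itemize}
\item[(a)] $g\in\mathcal K$;
\item[(b)] the set $E_g=\{x\in[0,1)^n:|g(x)|\ge W/4\}$ has measure at most $e^{-\theta\mu/16}$;
\item[(c)] $|g(y_k)|>3W/4$ for at least $K/2$ indices $k$.
\end{itemize}
By Step 1 and Markov's inequality, the good outcomes have probability at least $1/2$ for large $\mu$.

Suppose that a ball of radius $W/4$ contains the function $g'$ of some good outcome. If the function $g$ of a good outcome lies in the same ball, then $|g-g'|\le W/2$ everywhere on the cube, by continuity. By (c), at least $K/2$ of the points of this outcome lie in the fixed set $E_{g'}$. By (b), that event has probability at most $2^Ke^{-\theta\mu K/32}$. So at least $2^{-K-1}e^{\theta\mu K/32}$ balls are needed to cover $\mathcal K$.
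\end{proof}

\begin{remark}
The counting in \eqref{count} and \eqref{tail} and the estimate of $\E\cosh(\theta V)$ parallel the variance computation of Bilyk, Neumayer and Ullrich \cite[Section 2]{BNU}. They work with Gaussian coefficients on all rectangles of one level and apply Ehrhard's inequality. In \eqref{g} the number of peaks is a free parameter, so the coefficients may be sparse. This is what gives sharp bounds for $r\le1/2$.
\end{remark}

\begin{theorem}\label{uniform}
Let $n\ge2$ and let $\Omega\subset\R^n$ be a bounded domain. Relation \eqref{Winf} holds for $2<p<\infty$ and $1/p<r\le1/2$. Relation \eqref{Binf} holds for $0<p,q\le\infty$ and $r>1/p$.
\end{theorem}

\begin{proof}
For the upper bounds it suffices, as in the proof of Theorem \ref{main}, to consider $T$ on $b^r_{p,q}$ and on $f^r_{p,2}$. By \eqref{Tbound} we have $\|T_\mu\|\lesssim2^{-\mu(r-1/p)}N_\mu$. So we may discard the levels $\mu>C_0\log m$. There remain $O((\log m)^n)$ shapes, and Lemma \ref{sudakov} is available for all $k\ge\sqrt m$.

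\emph{Step 1. Upper bound for $r>1/2$ and $q\ge q_*$.} Factor $T$ through $b^{1/2}_{2,1}$. Proposition \ref{upper}, Lemma \ref{sudakov} and \eqref{rules} give
\[
e_{2m}(T)\lesssim m^{-(r-1/2)}N^{r+1/2-1/q}\cdot\Big(\frac{\log m}{m}\Big)^{1/2}=m^{-r}(\log m)^\eta .
\]

\emph{Step 2. Upper bounds for $r\le1/2$ and $q\ge1$.} Now $p>2$. Let $1/p<\sigma\le1/2$ and $t=1/\sigma$. Lemma \ref{sudakov}, \eqref{hoelder} and the embedding $f^r_{p,2}\hookrightarrow b^r_{t,t}$ yield
\[
e_k(T_\mu)\lesssim2^{-\mu(r-\sigma)}\Big(\frac{\log m}{k}\Big)^\sigma\cdot
\begin{cases}N^{1-1/q}&\text{on }b^r_{p,q},\\N^{1-\sigma}&\text{on }f^r_{p,2}.\end{cases}
\]
In the first case choose $2^{\mu_0}\simeq m/\log m$ and put $E=2^{-r\mu_0}N^{1-1/q}$. In the second choose $2^{\mu_0}\simeq mN/\log m$ and put $E=2^{-r\mu_0}N$. In both cases
\[
e_k(T_\mu)\lesssim E\,2^{-(\mu-\mu_0)(r-\sigma)}(m/k)^\sigma,
\]
and $E$ has the asserted order, apart from the power of $L$. Taking $\sigma<r$ in Lemma \ref{sum}, we see that the levels $\mu\ge\mu_0$ contribute $O(E)$. If $r<1/2$, the choice $\sigma=1/2$ gives the same for the levels $\mu<\mu_0$.

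Let $r=1/2$, and choose $2^{\mu_2}\simeq m/(\log m)^{n+1}$. The levels $\mu\le\mu_2$ span a space of dimension $O(m/(\log m)^2)$. By the volume bound they contribute $O(2^{-c(\log m)^2})$. The levels $\mu_2<\mu<\mu_0$ contain $O(NL)$ shapes. Lemma \ref{sudakov} with $t=2$ and \eqref{hoelder} bound their contribution by
\[
C(NL)^{1-1/q}\Big(\frac{\log m}{m}\Big)^{1/2},
\]
where $q=2$ in the Sobolev case. This proves the upper bound in \eqref{Winf}. It also proves the one in \eqref{Binf} for $q\ge1$, except when $n=2$, $r=1/2$ and $q>1$.

\emph{Step 3. The remaining upper bounds.} By \eqref{Tbound} and Proposition \ref{upper} with target $b^0_{\infty,1}$,
\[
e_m(T:b^r_{p,q}\to L_\infty)\lesssim m^{-r}N^{(r+1-1/q)_+}.
\]
This is the asserted bound if $n=2$ or $1/q\ge r+1$. For $q=q_*$, Steps 1 and 2 give $m^{-r}(\log m)^{r+1-1/q_*}$. Interpolating by \eqref{interp} between $1/q=r+1$ and $q=q_*$ gives $m^{-r}(\log m)^{r+1-1/q}$ in the intermediate range.

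\emph{Step 4. Lower bound for Sobolev spaces.} We may assume $[0,1]^n\subset\Omega$. We use the inequalities of Khintchine--Kahane and Rosenthal \cite{Ro} in the following form. If $t\ge2$ and $v_k$ are independent random vectors in a Hilbert space, independent of the signs, then
\begin{equation}\label{rosenthal}
\E\Big\|\sum_k\epsilon_kv_k\Big\|^t\lesssim\Big(\sum_k\E\|v_k\|^2\Big)^{t/2}+\sum_k\E\|v_k\|^t .
\end{equation}
In \eqref{g} take $K=\lfloor2^\mu/N_\mu\rfloor$. Put $\ell=1$ if $r<1/2$ and $\ell=\lfloor\frac12\log_2\mu\rfloor$ if $r=1/2$. Since $2^\nu\ge2^\mu/\sqrt\mu$, Lemma \ref{peaks} is applicable for large $\mu$.

Fix $x$ and a level $s\in[\nu,\mu]$. Then $(\lambda_j(x))_{|j|=s}=\sum_k\epsilon_kv_k$ with $v_k=(\chi_{R_j(x)}(y_k))_{|j|=s}$. By \eqref{count} and \eqref{tail}, $K\,\E\|v_k\|^t\lesssim KN_s2^{-s}\le2^{\mu-s}$ for $t=2$ and $t=p$. As $2^{\mu-s}\ge1$, inequality \eqref{rosenthal} gives
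\[
\Big(\E\Big(\sum_{|j|=s}\lambda_j(x)^2\Big)^{p/2}\Big)^{2/p}\lesssim2^{\mu-s}.
\]
Integrating over $x$ and using the triangle inequality in $L_{p/2}$, we obtain
\[
\big(\E\|\lambda\|^p_{f^r_{p,2}}\big)^{2/p}\lesssim\sum_{s=\nu}^\mu2^{2rs}2^{\mu-s}=\ell\,2^{2r\mu}.
\]
By \eqref{atoms}, with probability at least $3/4$ the function $g$ has norm $O(\ell^{1/2}2^{r\mu})$ in $S^r_pW$. Lemma \ref{peaks} gives
\[
e_m(\Id)\gtrsim\ell^{1/2}\mu^{n-1}2^{-r\mu}\qquad\text{for}\quad m=\lfloor c_1\mu K\rfloor\simeq\mu^{2-n}2^\mu .
\]
This is the lower bound in \eqref{Winf}.

\emph{Step 5. Lower bound for Besov spaces with $p,q<\infty$.} Suppose that $K\gtrsim2^\mu$, and that $\ell=1$ or $r=1/2$. Put $t=\max\{2,p,q\}$. By \eqref{rosenthal}, $\E|\lambda_R|^t\lesssim(K|R|)^{t/2}$. Hence, by \eqref{hoelder},
\[
\E\|\lambda\|_{b^r_{t,q}}^t\le W^{t/q-1}\,\E\|\lambda\|_{b^r_{t,t}}^t\lesssim\big(W^{1/q}\,2^{r\mu}(K2^{-\mu})^{1/2}\big)^t .
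\]
Since $S^r_{t,q}B(\Omega)\hookrightarrow S^r_{p,q}B(\Omega)$, Lemma \ref{peaks} and \eqref{atoms} show that
\[
e_m(\Id)\gtrsim W^{1-1/q}\,2^{-r\mu}(K2^{-\mu})^{-1/2},\qquad m=\lfloor c_1\mu K\rfloor,
\]
whenever $K\le c_0\mu^{n-2}2^\nu$. Three admissible choices give the following lower bounds:
\[
\begin{array}{lll}
\ell=1,&K=\lfloor c_02^\mu\rfloor:&m^{-r}(\log m)^rN^{1-1/q},\\[3pt]
\ell=1,&K=\lfloor c_0\mu^{n-2}2^\mu\rfloor:&m^{-r}(\log m)^{1/2}N^{r+1/2-1/q},\\[3pt]
\ell=\lfloor\frac12\log_2\mu\rfloor,&K=2^\mu:&m^{-1/2}(\log m)^{1/2}(NL)^{1-1/q}\quad(r=\frac12,\ n\ge3).
\end{array}
\]
This settles the case $q\ge q_*$.

For $q<q_*$, carry out the first construction in two variables and multiply by $\phi(x_3)\cdots\phi(x_n)$. The result is a sum of atoms of shapes $(j_1,j_2,0,\dots,0)$, with the same sequence norm and the same uniform distances. Thus $e_m(\Id)\gtrsim m^{-r}(\log m)^{r+1-1/q}$. The bound $e_m(\Id)\gtrsim m^{-r}$ follows from Corollary \ref{Lu}.

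\emph{Step 6. Infinite indices.} We extrapolate as in \cite{MT}. Let $e_m(p,q)$ denote the left-hand side of \eqref{Binf}. For finite $p$ with $r>1/p$, inequality \eqref{interp} gives
\[
e_{2m}(p,4)^2\lesssim e_m(p,2)\,e_m(p,\infty),\qquad e_{2m}(2p,q)^2\lesssim e_m(p,q)\,e_m(\infty,q).
\]
The exponents $\eta$ and $\zeta$ do not depend on $p$, and they are affine in $1/q$ for $q\ge2$. So the first inequality yields the lower bound for $q=\infty$. The second then yields it for $p=\infty$.
\end{proof}

We finish with the periodic Sobolev and H\"older--Nikol'skii classes $\mathbf W^r_p$ and $\mathbf H^r_p$ of \cite{DTU,TU}. Recall that $\mathbf W^r_p$ is the image of the unit ball of $L_p(\mathbb T^n)$ under convolution with a tensor product Bernoulli kernel. We write $d_m$ for the Kolmogorov widths.

\begin{corollary}
Let $n\ge2$, $2<p\le\infty$ and $1/p<r\le1/2$. Then $e_m(\mathbf W^r_p,L_\infty)$ has the order \eqref{Winf}, and $e_m(\mathbf H^r_p,L_\infty)$ has the order \eqref{Binf} with $q=\infty$. If $r<1/2$, then also
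\[
d_m(\mathbf W^r_p,L_\infty)\simeq m^{-r}(\log m)^{(n-1)(1-r)+r},\qquad d_m(\mathbf H^r_p,L_\infty)\simeq m^{-r}(\log m)^{n-1+r}.
\]
\end{corollary}

\begin{proof}
Consider first $\mathbf H^r_p$, and $\mathbf W^r_p$ with $p<\infty$. Smooth cut-offs and periodization act boundedly between the periodic spaces and $S^r_{p,\infty}B$ or $S^r_pW$, respectively. Theorem \ref{uniform} gives the upper bound when $\Omega$ contains a period cell, and the lower bound when $\Omega$ is a small cube. For $\mathbf W^r_\infty$, the upper bound follows by inclusion. The lower bound follows as in Step 6, by applying \eqref{interp} to the convolution operator on $L_p$, $L_{2p}$ and $L_\infty$.

The stated upper bounds for $d_m$ are those of \cite[Section 6]{TU}; denote either of them by $\Psi(m)$. Carl's inequality \cite{Ca} gives
\[
m^{r+1}\Psi(m)\lesssim m^{r+1}e_m\lesssim\max_{k\le m}k^{r+1}d_k .
\]
The terms with $k\le\delta m$ are $O(\delta m^{r+1}\Psi(m))$. For small fixed $\delta$ the maximum is therefore attained at some $k>\delta m$, and $d_{\lceil\delta m\rceil}\gtrsim\Psi(m)$.
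\end{proof}

\begin{remark}
Two related questions are not answered here. We have not determined the order for $S^r_{p,q}F(\Omega)\to L_\infty(\Omega)$ with $q\notin\{2,p\}$, nor the order of the Kolmogorov widths at $r=1/2$.
\end{remark}

\end{document}
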